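\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Prob}[Th]{Problem}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Growth of iterated sumsets]{The growth of iterated sumsets of a set with small doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tao asked how large $|nA|/|A|$ can be for a finite set with $|A+A|\le K|A|$. We show that the logarithm of the largest value is asymptotic to $\log\binom{n+\lfloor 2K\rfloor}{n}$ as $K\to\infty$, uniformly in $n\ge3$. For sets of integers we find the exact maximum, and all extremal sets, when $2K$ is a large integer and $n\ge K$.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a finite nonempty set in a commutative group, and suppose that $|2A|\le K|A|$. How large can the $n$-fold sumset $nA=A+\dots+A$ be?

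Write $f(n,K)$ for the supremum of $|nA|/|A|$ over all such sets, and $f_\Z(n,K)$ for the supremum over sets of integers. The problem of finding the optimal growth function was posed by Tao in 2004; see \cite{CL,HZ}. It is the subject of a recent preprint of Han and Zhong \cite{HZ}. We know that preprint only in part and do not use it. Should a statement below also occur there, the priority is theirs.

There are two classical upper bounds. The Pl\"unnecke--Ruzsa inequality
\begin{equation}\label{PR}
|aA-bA|\le K^{a+b}|A|
\end{equation}
(see \cite{TV}) gives $f(n,K)\le K^n$. Ruzsa's covering argument \cite{Ru99} gives a bound that is polynomial in $n$, and after the work of Schoen \cite{Sc} and Sanders \cite{Sa} on Freiman's theorem the exponent can be taken to be $K(\log 2K)^{O(1)}$.

For a lower bound, put $k=\lfloor 2K\rfloor-1$ and take $k$ distinct powers of $n+1$, where $n\ge2$. Different multisets of $n$ of these numbers have different sums, and $|2A|/|A|=(k+1)/2\le K$. Hence
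\begin{equation}\label{lower}
f(n,K)\ge f_\Z(n,K)\ge\frac1k\binom{n+k-1}{n}.
\end{equation}
At $n=K$ this is only exponential in $K$, so the bounds just quoted do not determine even the order of $\log f$. We find its asymptotic value for all $n\ge 3$.

\begin{Th}\label{asym}
As $K\to\infty$ we have, uniformly in $n\ge3$,
\[
\log f(n,K)\sim\log f_\Z(n,K)\sim\log\binom{n+\lfloor 2K\rfloor}{n}.
\]
\end{Th}

For integers and $n\ge K$ the example above turns out to be exactly extremal.

\begin{Th}\label{exact}
There is an absolute constant $K_0$ with the following property. Let $2K$ be an integer and $n\ge K\ge K_0$. Every finite nonempty $A\subset\Z$ with $|2A|\le K|A|$ satisfies
\begin{equation}\label{exacteq}
|nA|\le\frac1{2K-1}\binom{n+2K-2}{n}|A|.
\end{equation}
Equality holds if and only if $|A|=2K-1$ and different multisets of $n$ elements of $A$ have different sums.
\end{Th}

These results rest on two upper bounds. The first says that Pl\"unnecke's estimate can be divided by $n!$, at the price of a logarithmic factor in $K$. Here and below, $C$ and all implied constants are absolute.

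\begin{Th}\label{fact}
Let $A$ be a finite nonempty set in a commutative group with $|2A|\le K|A|$. For $1\le n\le K$ we have
\[
|nA|\le\left(\frac{CK(\log 2K)^{21}}{n}\right)^n|A|.
\]
\end{Th}

The method is that of Gyarmati, Matolcsi and Ruzsa \cite{GMR}. To prove submultiplicativity of sumsets, they represent each sum in the lexicographically first way, observe that parts of a minimal representation are minimal, and apply a projection inequality. Eliahou and Mazumdar \cite{EM} obtain related bounds from Macaulay's theorem. Such arguments compare $|nA|$ with a power of a smaller sumset, which loses a power of $|A|$. We avoid this loss by choosing minimal representations modulo a progression.

By a \emph{progression} of rank $r$ we mean a set
\[
P=H+\{x_1v_1+\dots+x_rv_r:\ x_i\in\Z,\ |x_i|\le L_i\},
\]
where $H$ is a finite subgroup and the $L_i$ are positive integers. The set $mP$ is covered by $m^r$ translates of $P$, so
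\begin{equation}\label{dil}
|mP|\le m^r|P|.
\end{equation}
The second upper bound comes from a covering theorem.

\begin{Th}\label{cover}
Let $A$ be a finite nonempty set in a commutative group with $|2A|\le K|A|$. There are a set $T\subset A$ with $|T|\le 2K$ and a progression $P^*$ such that $A\subset T+P^*$ and
\[
\operatorname{rank}P^*\le C\sqrt K(\log 2K)^7,\qquad
|P^*|\le\exp\bigl(C\sqrt K(\log 2K)^{14}\bigr)|A|.
\]
If $A\subset\Z$ and $|A|\ge(2+\eta)K$ with $0<\eta\le1$, we can even achieve $|T|\le(2-\eta/6)K$.
\end{Th}

By \eqref{dil} it follows that for every $n\ge1$
\begin{equation}\label{growth}
|nA|\le\binom{n+|T|-1}{n}(2n)^{O(\sqrt K(\log 2K)^{14})}|A|.
\end{equation}
The improvement for integers uses the other idea of \cite{GMR}, that of marking only those sums in which one summand is a smallest or a largest element.

In a group of exponent $r$, Theorem \ref{cover} shows that $A$ generates a subgroup of size at most $r^{(2+o(1))K}|A|$. Bounds of this strength are due to Green and Tao \cite{GT} for $r=2$, and to Even-Zohar and Lovett \cite{EL} for prime $r$. We recall that Fox and Pham have announced such a bound for every $r$. We have not seen their argument, which may be related to Section \ref{seccover}, and we claim no novelty for this consequence.

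We do not find the exact value of $f_\Z(n,K)$ outside the range of Theorem \ref{exact}. Some restriction on $n$ is needed in \eqref{exacteq}, since for fixed $n\ge3$ the order of $f_\Z(n,K)$ is $K^n$ rather than $K^{n-1}$ (see Section \ref{secasym}).

\begin{Prob}
Let $2K$ be an integer. Does \eqref{exacteq} hold as soon as $n\ge C\log 2K$? Does it then hold in every commutative group?
\end{Prob}

\section{Proof of the factorial saving}\label{secfact}

This section is devoted to Theorem \ref{fact}. Besides \eqref{PR}, the paper uses two published results. The first is the Loomis--Whitney inequality, in the form given in \cite[Lemma 3.1]{GMR}.

\begin{Lemma}\label{LW}
Let $s\ge2$, let $B$ be a finite set of $s$-tuples, and let $B^{(i)}$ be the set obtained from $B$ by deleting the $i$th coordinate. Then $|B|^{s-1}\le\prod_{i=1}^s|B^{(i)}|$.
\end{Lemma}

The second is the case of equal summands of \cite[Theorem 1.1]{Sa}.

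\begin{Th}[Sanders]\label{sanders}
If $A$ is a finite nonempty set in a commutative group and $|2A|\le K|A|$, then $2A-2A$ contains a progression of rank $O((\log 2K)^6)$ and size at least $\exp(-O((\log 2K)^7))|A|$.
\end{Th}

From now on put $\lambda=C_0(\log 2K)^7$, with $C_0$ a sufficiently large absolute constant. In particular $\lambda\ge2$ and $K^5\le e^{\lambda/2}$.

\begin{Lemma}\label{start}
If $|2A|\le K|A|$, there are a progression $P\subset 2A-2A$ of rank at most $\lambda$ and a set $T_0\subset A$ such that
\[
e^{-\lambda}|A|\le|P|\le e^\lambda|A|,\qquad |T_0|\le e^\lambda,\qquad A\subset T_0+2P.
\]
\end{Lemma}

\begin{proof}
Theorem \ref{sanders} gives $P$ with $|P|\ge e^{-\lambda/2}|A|$, and $|P|\le K^4|A|$ by \eqref{PR}. Let $T_0\subset A$ be maximal such that the sets $t+P$, $t\in T_0$, are disjoint. Then $|T_0||P|\le|3A-2A|\le K^5|A|$. By maximality, $A\subset T_0+P-P=T_0+2P$.
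\end{proof}

\begin{proof}[Proof of Theorem \ref{fact}]
If $n\le\lambda^3$, then $K^n\le(\lambda^3K/n)^n$ and \eqref{PR} suffices. So let $\lambda^3<n\le K$. Take $P$ and $T_0$ from Lemma \ref{start}, and put $L=\lceil\lambda\rceil$ and $W=|T_0|^{2L}$. All multisets in this proof consist of elements of $T_0$.

Give each element of $T_0$ a cost in $\{1,\dots,W\}$, in such a way that different multisets of size $L$ have different total costs. A random choice has this property with positive probability, because there are fewer than $W$ pairs of multisets and each pair ties with probability at most $1/W$.

Go through the multisets of size $L$ in order of increasing cost. \emph{Accept} a multiset with sum $\sigma$ if $\sigma+P$ is disjoint from the translates of $P$ belonging to the multisets accepted earlier. All these translates lie in $(L+2)A-2A$. So the number of accepted multisets is at most
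\begin{equation}\label{accepted}
K^{L+4}|A|/|P|\le K^Le^{2\lambda}.
\end{equation}
For each rejected multiset there is a strictly cheaper one such that the two sums differ by an element of $2P$.

Call a multiset of size $n$ \emph{minimal} if all its submultisets of size $L$ are accepted. In a multiset that is not minimal we can replace a rejected submultiset by a cheaper one, changing the sum by an element of $2P$. The total cost is a positive integer not exceeding $nW$, so we reach a minimal multiset in at most $nW$ steps. Let $R$ be the set of sums of minimal multisets. Then
\begin{equation}\label{reduce}
nA\subset nT_0+2nP\subset R+4nWP.
\end{equation}

We count the minimal multisets according to their supports. For $s\ge L$, let $B_s$ be the set of $s$-tuples of distinct elements of $T_0$ all of whose $L$-element subsets are accepted. By \eqref{accepted},
\[
|B_L|\le L!\,K^Le^{2\lambda}\le D^L,\qquad\text{where } D=e^2LK.
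\]
For $s>L$ every projection of $B_s$ is contained in $B_{s-1}$. Lemma \ref{LW} therefore gives $|B_s|^{s-1}\le|B_{s-1}|^s$, and $|B_s|\le D^s$ follows by induction.

Since $n\le D$, the number of possible supports of a given size $s$ with $L\le s\le n$ is at most
\[
D^s/s!\le D^n/n!\le(eD/n)^n.
\]
For $s<L$ the number of supports is at most $e^{\lambda L}\le e^{2n}\le(eD/n)^n$. A support of size $s$ carries $\binom{n-1}{s-1}$ multisets of size $n$. Summing over $s$, we obtain $|R|\le(2eD/n)^n$.

Finally, $\log W\le4\lambda^2$ and $\log 4n=O(\lambda)$, so \eqref{dil} yields
\[
|4nWP|\le(4nW)^\lambda e^\lambda|A|\le e^{O(\lambda^3)}|A|\le e^{O(n)}|A|.
\]
Together with \eqref{reduce} this gives $|nA|\le(O(\lambda K/n))^n|A|$.
\end{proof}

The lexicographic order of \cite{GMR} would also make the replacement process terminate. We use costs in order to bound the number of steps, since every step adds an error from $2P$.

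\section{Proof of the covering theorem}\label{seccover}

We prove Theorem \ref{cover} by merging the pieces of the covering in Lemma \ref{start}. Throughout, $|2A|\le K|A|$. For a finite set $\Gamma$ write $\Gamma^*=\Gamma\cup(-\Gamma)\cup\{0\}$.

Two cases are treated together. In the \emph{general case} put $\varphi(u)=u/2$. In the \emph{integer case}, available when $A\subset\Z$, put
\[
\varphi(u)=u-\frac{u^2}{2|A|}.
\]
On $[0,|A|]$ both functions are increasing with slope at most $1$, and they satisfy $u/2\le\varphi(u)\le u$.

\begin{Lemma}\label{merge}
Let $A_1,\dots,A_M$ be a partition of $A$ into nonempty parts. Let $Q=-Q$ be a set containing every $A_i-A_i$. Suppose that
\[
E=\varphi(M)-K>0.
\]
Then there are a set $\Gamma$ with $|\Gamma|\le7\sqrt K$ and a partition of $A$ into at most $M-E/1536$ parts, each of which has its difference set contained in $7Q+4\Gamma^*$.
\end{Lemma}

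\begin{proof}
Given $\Gamma$, join two indices $i\ne i'$ by an edge if $A_i-A_{i'}$ meets $2Q+2\Gamma^*$. It is enough to find $\Gamma$ with $|\Gamma|\le7\sqrt K$ for which at least $E/768$ indices are not isolated. Indeed, the non-isolated indices can be split into stars with at least two vertices each (take a minimal edge cover). Uniting the parts in each star lowers the number of parts by at least $E/1536$. The differences within a new part lie in $3Q+2(2Q+2\Gamma^*)=7Q+4\Gamma^*$.

\emph{Step 1: popular differences.} Put $\Delta=M/(4\sqrt K)$ and start with $\Gamma=\emptyset$. As long as some group element, when added to $\Gamma$, lowers the number of isolated indices by at least $\Delta$, add it. This happens at most $4\sqrt K$ times.

Let $U$ be the resulting set of isolated indices, and $u=|U|$. If $u<M-E/2$ we are done. So we may assume
\begin{equation}\label{uv}
u\ge M-E/2\ge M/2,\qquad v:=\varphi(u)-K\ge E/2.
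\end{equation}
By the definition of $U$,
\begin{equation}\label{iso}
i\in U,\quad b\in A_i,\quad a\in A,\quad a-b\in Q\quad\Longrightarrow\quad a\in A_i.
\end{equation}

\emph{Step 2: marking sums.} Renumber the parts so that the indices outside $U$ come first. For every pair $(a,i)\in A\times U$ we choose an element $b(a,i)\in A_i$. In the general case it is a fixed element of $A_i$, independent of $a$. In the integer case, for $a\in A_x$, put
\[
b(a,i)=\begin{cases}\min A_i&\text{if }x\le i,\\ \max A_i&\text{if }x>i.\end{cases}
\]
The \emph{value} of the pair $(a,i)$ is $a+b(a,i)\in2A$. Suppose that two different pairs $(a,i)$ and $(a',i')$ have the same value. We claim that

(i) $i\ne i'$;

(ii) $a$ and $a'$ lie in different parts;

(iii) $a\in A_{i'}$ if and only if $a'\in A_i$.

If $i=i'$, then $a-a'\in Q$. By \eqref{iso}, either $a$ and $a'$ lie in one part, or both lie in parts with indices outside $U$. Either way $b(a,i)=b(a',i)$, so $a=a'$. This proves (i). If $a$ and $a'$ lie in one part, then $b(a,i)-b(a',i')\in Q$, and \eqref{iso} contradicts (i). This proves (ii). Claim (iii) follows from \eqref{iso} and the identity $a-b(a',i')=a'-b(a,i)$.

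Call the two pairs \emph{twins} if the conditions in (iii) hold. By (i), a pair has at most one twin, so there are at most $u|A|/2$ couples of twins. In the integer case there are at most $\binom u2$ couples. To see this, let $i<i'$ be in $U$, and let $a\in A_i$ and $a'\in A_{i'}$. The values of $(a,i')$ and $(a',i)$ satisfy
\[
a+\min A_{i'}\le\max A_i+\min A_{i'}\le\max A_i+a',
\]
so they agree for just one choice of $a$ and $a'$.

Delete one member of each couple. In both cases at least $\varphi(u)|A|=(K+v)|A|$ pairs remain, and no two of them are twins.

Put $\ell=\lceil v/(2K)\rceil$. Call a remaining pair \emph{rich} if at least $\ell$ other remaining pairs have its value. There are at most $K|A|$ values, so at most $\ell K|A|\le(K+v/2)|A|$ remaining pairs fail to be rich. Hence at least $v|A|/2$ pairs are rich. For each rich pair fix $\ell$ other remaining pairs with the same value, and call them its \emph{partners}. Since $K+v\le u\le2K+2v$, we have
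\begin{equation}\label{ell}
\frac u{6K}\le\ell\le\frac uK.
\end{equation}

\emph{Step 3: auxiliary graphs.} Cut the parts into nonempty \emph{blocks} of size at most $\lceil|A|/M\rceil\le2|A|/M$, so that the number $M'$ of blocks satisfies $M\le M'\le2M$. By \eqref{uv} and \eqref{ell}, the ratio $\kappa=\ell/M'$ satisfies
\[
\frac1{24K}\le\kappa\le\frac1K.
\]

For $i\in U$ define a bipartite graph $H_i$ between $A$ and the set of blocks. If $(a,i)$ is rich, join $a$ to the blocks that contain the first entries of its partners. By (ii) these are $\ell$ different blocks. Let $g_i$ be the proportion of $a\in A$ for which $(a,i)$ is rich. Then $H_i$ has density $d_i=g_i\kappa$, and
\begin{equation}\label{gsum}
\sum_{i\in U}g_i\ge v/2\ge E/4.
\end{equation}

We claim that every block $Y$ has degree at most $|A|/(2\sqrt K)$ in $H_i$. Fix $y\in Y$ and $b\in A_i$, and put $h=b-y$. If $a$ is joined to $Y$ through the partner $(a',i')$, then
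\[
b(a',i')-a=b(a,i)-a'\in h+2Q.
\]
Also $a\notin A_{i'}$, because the two pairs are not twins. So $i'$ would cease to be isolated if $h$ were added to $\Gamma$. By Step 1, fewer than $\Delta$ indices $i'$ can occur. By (i), the pair $(a',i')$ determines $a$. The degree is therefore at most $\Delta|Y|\le|A|/(2\sqrt K)$.

\emph{Step 4: sampling.} Put $s=\lceil\sqrt K/2\rceil$. Choose $a_1,\dots,a_s\in A$ and blocks $Y_1,\dots,Y_s$ uniformly and independently. Add to $\Gamma$ the elements $a_p$ and one element $y_q$ of each $Y_q$. Now $|\Gamma|\le4\sqrt K+2s\le7\sqrt K$. If $a_p$ is joined to $Y_q$ in $H_i$ through the partner $(a',i')$, then
\[
b(a',i')-b(a_p,i)=a_p-a'\in a_p-y_q+Q,
\]
so $i$ is no longer isolated.

Fix $i\in U$. Each of the $s^2$ events ``$a_p$ is joined to $Y_q$ in $H_i$'' has probability $d_i$. Two of them occur together with probability $d_i\kappa$ if they share $p$, at most $d_i/(2\sqrt K)$ if they share $q$, and $d_i^2$ otherwise. By Bonferroni's inequality, at least one occurs with probability at least
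\[
s^2d_i\left(1-\frac12\Bigl((s-1)\kappa+\frac{s-1}{2\sqrt K}+(s-1)^2d_i\Bigr)\right)\ge\frac{s^2d_i}2\ge\frac{g_i}{192}.
\]
Here we used $s-1<\sqrt K/2\le s$, which bounds the three inner terms by $1/2$, $1/4$ and $1/4$. By \eqref{gsum}, the expected number of non-isolated indices is at least $E/768$. Some outcome attains this.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
Lemma \ref{start} gives a partition of $A$ into $M\le e^\lambda$ parts whose differences lie in $Q=4P$. While $M>2K$, apply the general case of Lemma \ref{merge}. Each round multiplies $M-2K$ by at most $1-1/3072$, and lowers the integer $M$ by at least $1$. So after $O(\lambda)$ rounds we have $M\le2K$.

If $A\subset\Z$ and $|A|\ge(2+\eta)K$, we continue with the integer case. There
\[
\varphi(2K)\ge2K-\frac{2K}{2+\eta}\ge K+\frac{\eta K}3.
\]
Hence $E\ge\eta K/6$ whenever $(2-\eta/6)K<M\le2K$. An absolutely bounded number of further rounds brings $M$ down to at most $(2-\eta/6)K$.

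Let $J=O(\lambda)$ be the total number of rounds, and let $\Gamma$ be the union of the sets that they produce. Then $|\Gamma|\le7J\sqrt K$. By induction on the rounds, the differences within each final part lie in $11^J(4P+\Gamma^*)$. This set is contained in the progression
\[
P^*=(4\cdot11^J)P+\Bigl\{\sum_{\gamma\in\Gamma}x_\gamma\gamma:\ |x_\gamma|\le11^J\Bigr\}.
\]
Its rank is $O(\lambda\sqrt K)$, and by \eqref{dil}
\[
|P^*|\le(4\cdot11^J)^\lambda e^\lambda|A|\,(3\cdot11^J)^{7J\sqrt K}\le e^{O(\lambda^2\sqrt K)}|A|.
\]
Let $T$ consist of one element from each final part.
\end{proof}

Random sampling was used by Green \cite{Gr} to describe a set with small doubling in terms of a few of its elements. The function $\varphi$ of the integer case is essentially the one in Freiman's dimension lemma (see \cite{TV}).

\section{Proof of the asymptotic formula}\label{secasym}

We now deduce Theorem \ref{asym}. Write $\Phi=\log\binom{n+\lfloor 2K\rfloor}{n}$. We use repeatedly that $\binom{a+b}a\ge(1+b/a)^a$.

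\begin{proof}[Proof of Theorem \ref{asym}]
We begin with the upper bound for $f$. If $n\le K^{3/4}$, Theorem \ref{fact} gives
\[
\log f(n,K)\le n\log(K/n)+O(n\log\log K).
\]
This is at most $(1+o(1))\Phi$, because $\Phi\ge n\log(K/n)\ge\frac n4\log K$.

If $n>K^{3/4}$, then \eqref{growth} gives
\[
\log f(n,K)\le\Phi+O\bigl(\sqrt K(\log K)^{14}\log n\bigr).
\]
The error term is $o(\Phi)$. Indeed, $\Phi\ge K^{3/4}\log2$ for $K^{3/4}<n\le K^2$, and $\Phi\ge K\log(\sqrt n/2)$ for $n>K^2$.

For the lower bound on $f_\Z$ it suffices to consider sequences along which $K\to\infty$ and $n$ either tends to infinity or is constant.

Let $n\to\infty$. By \eqref{lower}, $\log f_\Z(n,K)\ge\Phi-O(\log nK)$. For each fixed $m$ we eventually have $\Phi\ge m\log(\max(n,K)/m)$. Hence $\log nK=o(\Phi)$.

For constant $n\ge3$ we use a construction of a kind that goes back to Ruzsa (see \cite{Ru09}). Work in $\Z^n\times\Z^{nt}$, where the second factor has the basis $e_{ij}$ with $i\le n$ and $j\le t$. Let $H=\{0,\dots,q-1\}^n$ lie in the first factor, and let $H_i$ be its intersection with the $i$th axis. Put
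\[
A=H\cup\bigcup_{i,j}(H_i+e_{ij}).
\]
Then $|A|=q^n+ntq$ and $|2A|\le(2^n+2nt)q^n+(ntq)^2$. The set $nA$ contains the $t^n$ disjoint translates $H+e_{1j_1}+\dots+e_{nj_n}$. A suitable homomorphism to $\Z$ is injective on $A$, $2A$ and $nA$. Letting $q\to\infty$, we get $f_\Z(n,K)\ge t^n$ whenever $2^n+2nt+1\le K$. Thus
\[
\log f_\Z(n,K)\ge n\log K-O_n(1)\sim\Phi. \qedhere
\]
\end{proof}

\section{Nearly Sidon sets and the exact value}

Theorem \ref{cover} will reduce Theorem \ref{exact} to sets with slightly more than $2K$ elements. Such a set must have coincidences among its sums of two elements. We show that these produce many unrelated identities.

A \emph{relation} in $A$ is an ordered pair of multisets of elements of $A$ that have the same size, $2$ or $3$, the same sum, and no common element. We call them its left and right side. The \emph{support} of the relation is the set of elements occurring on either side.

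\begin{Lemma}\label{rel}
Let $A\subset\Z$ have $m$ elements, and let $\mu$ be the largest number of relations in $A$ with pairwise disjoint supports. Then
\[
|2A|\ge\binom{m+1}2-72\mu^2.
\]
\end{Lemma}

\begin{proof}
Let $V$ be the union of the supports in a largest family, so that $|V|\le6\mu$. The set $S=A\setminus V$ contains no relation. Hence two multisets from $S$ with the same size, at most $3$, and the same sum coincide. In particular $|2S|=\binom{|S|+1}2$, and $|(w+S)\cap(w'+S)|\le1$ for $w\ne w'$.

Moreover, $|(w+S)\cap2S|\le1$ for $w\in V$. Indeed, suppose that $w+a=b+c$ and $w+a'=b'+c'$, with all elements other than $w$ in $S$. Then $b+c+a'=b'+c'+a$, so $a\in\{b,c,a'\}$. As $w\notin S$, we must have $a=a'$.

Counting the union of $2S$ and the sets $w+S$, $w\in V$, we find
\[
|2A|\ge\binom{|S|+1}2+|V||S|-|V|-\binom{|V|}2=\binom{m+1}2-|V|^2-|V|.
\]
Since $|V|^2+|V|\le2|V|^2\le72\mu^2$, the lemma follows.
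\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Put $k=2K-1$, $m=|A|$ and $\eta=10^{-7}$, and let
\[
y=\frac k{n+k}\le\frac23,\qquad x=1-y.
\]
We distinguish three ranges of $m$.

\emph{Case 1: $m\le k$.} Trivially $|nA|/|A|\le F(m)$, where $F(m)=\frac1m\binom{n+m-1}n$. As $F(m+1)/F(m)=(n+m)/(m+1)>1$, inequality \eqref{exacteq} holds, with equality exactly as stated. It remains to prove strict inequality for $m>k$.

\emph{Case 2: $m\ge(2+\eta)K$.} Theorem \ref{cover} gives \eqref{growth} with $|T|\le(2-\eta/6)K$. We have
\[
\binom{n+|T|-1}n\Big/\binom{n+k-1}n=\prod_{i=|T|}^{k-1}\frac i{n+i}\le y^{\eta K/6-1}.
\]
Since $y\le2/3$, both $k$ and $2n\le2k/y$ are at most $y^{-O(\log K)}$. Therefore
\[
\frac{|nA|}{|A|}\le F(k)\,y^{\eta K/6-O(\sqrt K(\log K)^{15})}<F(k)
\]
once $K$ exceeds an absolute constant.

\emph{Case 3: $k<m<(2+\eta)K$.} Write $m=k+j$. For large $K$ we have $1\le j\le2\eta K$. From $|2A|\le Km=(k+1)m/2$ we get
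\[
\binom{m+1}2-|2A|\ge\frac{jm}2\ge jK.
\]
By Lemma \ref{rel} there are $\mu\ge\sqrt{jK}/9$ relations with disjoint supports.

Represent each element of $nA$ by a multiset that uses the elements of the left sides of these relations as few times as possible. Such a multiset contains no left side, since we could exchange that side for the right one. The supports are disjoint, so the multisets containing no left side have the generating function
\[
(1-z)^{-m}\prod_{i=1}^\mu(1-z^{s_i}),
\]
where $s_i\in\{2,3\}$ is the size of the $i$th left side. Its coefficients are nonnegative. Substituting $z=x$ gives
\[
|nA|\le x^{-n}y^{-m}(1-x^3)^\mu.
\]

Now $1-x^3\le\min(3y,26/27)\le y^{1/60}$; use the first entry of the minimum for $y\le1/9$ and the second otherwise. Also
\[
\frac\mu{60}-j\ge\sqrt{jK}\Bigl(\frac1{540}-\sqrt{2\eta}\Bigr)\ge\frac{\sqrt K}{1080}.
\]
Finally, $\binom{n+k}nx^ny^k$ is the largest of the $n+k+1$ terms in the expansion of $(x+y)^{n+k}=1$. Hence
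\[
x^{-n}y^{-k}\le(n+k+1)\binom{n+k}n\le\frac{2k}{y^2}\binom{n+k-1}n.
\]
Combining these estimates, we obtain for large $K$
\[
|nA|\le2k\,y^{\sqrt K/1080-2}\binom{n+k-1}n<\binom{n+k-1}n.
\]
As $|A|>k$, this gives $|nA|/|A|<F(k)$.
\end{proof}

\end{document}
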